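\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Weak solutions of the thin film Muskat problem]{Smoothing and non-uniqueness of weak solutions for a degenerate parabolic system modelling two-phase flows in porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K65; 35K40; 35D30; 35A02; 35B40}
\keywords{Thin film Muskat problem, weak solutions, non-uniqueness, eventual regularity}

\begin{document}

\begin{abstract}
We construct global weak solutions of the thin film Muskat system for measure data. They are bounded for positive times and, if both fluids are present, become classical in finite time and approach flat equilibria at the optimal rate. We then show that bounded weak solutions are not unique when the viscosity ratio is large or small, even for uniformly positive data or for H\"older continuous data.
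\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{S}
\left\{
\begin{aligned}
\p_t f&=\p_x\big(f\,\p_x((1+R)f+Rg)\big),\\
\p_t g&=R_\mu\,\p_x\big(g\,\p_x(f+g)\big),
\end{aligned}\right.
\qquad (t,x)\in(0,\infty)\times(0,L),
\end{equation}
with no-flux boundary conditions and initial datum $u_0=(f_0,g_0)$. The components of $u=(f,g)$ are the thicknesses of two fluid layers in a porous medium, the denser layer $f$ lying below. The number $R>0$ is determined by the densities, and $R_\mu/R>0$ is the ratio of the viscosities \cite{EMM}. The system has the energy functionals
\[
\E_1(u):=\int_0^L\Big[f\ln f-f+1+\frac{R}{R_\mu}(g\ln g-g+1)\Big]dx,\qquad
\E_2(u):=\int_0^L\big[f^2+R(f+g)^2\big]dx,
\]
whose dissipations are
\begin{align*}
\mathcal D_1(u)&:=\int_0^L\big[|\p_xf|^2+R|\p_x(f+g)|^2\big]dx,\\
\mathcal D_2(u)&:=2\int_0^L\big[f|\p_x((1+R)f+Rg)|^2+RR_\mu g|\p_x(f+g)|^2\big]dx.
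\end{align*}

Escher, Lauren\c cot, and Matioc \cite{ELM} constructed global weak solutions for data in $L_2$ and proved that they converge in $L_2$ at some exponential rate. They suggested that these solutions eventually become classical \cite[Remark~1.4]{ELM}. Data close to equilibrium in the Wiener algebra are treated in \cite{BG}. Lauren\c cot and Matioc showed that every bounded nonnegative datum has a global bounded weak solution \cite{LM2,LM3}, and that such solutions coincide with a positive strong solution as long as the latter exists \cite{LM4}. They pose the uniqueness of bounded weak solutions, even in one dimension, as an open problem in \cite{LM4}. Here we strengthen both theorems of \cite{ELM} and answer this question in the negative.

Let $f_0,g_0$ be finite nonnegative measures on $[0,L]$. A \emph{weak solution} is a pair of nonnegative functions in $L_{\infty,\rm loc}((0,\infty),L_2)\cap L_{2,\rm loc}((0,\infty),H^1)$ such that, for all $T>0$, the fluxes are integrable on $Q_T:=(0,T)\times(0,L)$ and
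\begin{align*}
\int_0^L f(T)\psi\,dx-\int\psi\,df_0&=-\int_{Q_T}f\,\p_x((1+R)f+Rg)\,\p_x\psi\,dx\,dt,\\
\int_0^L g(T)\psi\,dx-\int\psi\,dg_0&=-R_\mu\int_{Q_T}g\,\p_x(f+g)\,\p_x\psi\,dx\,dt
\end{align*}
for all $\psi\in W^1_\infty$. It is a \emph{bounded weak solution} if moreover $f,g\in L_\infty(Q_T)\cap L_2((0,T),H^1)$ for all $T>0$. This is the class considered in \cite{LM4}.

\begin{thm}\label{T1}
Let $R,R_\mu>0$, and let $f_0,g_0$ be finite nonnegative measures of total mass $m$. Then \eqref{S} has a global weak solution such that
\begin{align*}
(a)\quad&\|f(t)+g(t)\|_\infty\le C(R,R_\mu)\big(m/L+m^{2/3}t^{-1/3}\big),&& t>0,\\
(b)\quad&\E_i(u(t))+\int_s^t\mathcal D_i(u)\,dt'=\E_i(u(s)),&&0<s<t,\quad i=1,2.
\end{align*}
If $f_0,g_0\in L_2$, then $(b)$ also holds with ``$\le$'' for $s=0$.
\end{thm}

Constants and Barenblatt solutions show that both terms in $(a)$ are sharp. The next result confirms the suggestion made in \cite{ELM}, and it covers the solutions constructed there, cf. Remark~\ref{R:ELM}.

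\begin{thm}[Eventual regularity and optimal rate]\label{T2}
Let $u$ be a weak solution with mean value $\bar u=(\bar f,\bar g)\in(0,\infty)^2$ which satisfies
\begin{equation}\label{EI}
\E_1(u(t))+\int_s^t\mathcal D_1(u)\,dt'\le\E_1(u(s))\qquad\text{for a.e. }0<s<t.
\end{equation}
There are $T_*$ and $C$, depending only on $R,R_\mu,L$, and $\bar u$, such that $u$ is smooth with positive components on $[T_*,\infty)\times[0,L]$ and
\[
\|u(t)-\bar u\|_{H^1}\le Ce^{-\omega t},\qquad t\ge T_*.
\]
Here $\omega L^2/\pi^2$ is the smaller eigenvalue of $\left(\begin{smallmatrix}(1+R)\bar f&R\bar f\\ R_\mu\bar g&R_\mu\bar g\end{smallmatrix}\right)$. The rate $\omega$ cannot be improved.
\end{thm}

Our principal result is that this existence theory cannot be completed by a general uniqueness theorem.

\begin{thm}[Non-uniqueness]\label{T3}
For each $R>0$ there is $R_*>1$ with the following property. If $L>0$ and $R_\mu\notin[1/R_*,R_*]$, then for every sufficiently small $\sigma\ge0$ there are $f_0,g_0\in C^\infty((0,L])$ and $C>0$ with
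\[
C^{-1}x^\sigma\le f_0(x),\,g_0(x)\le Cx^\sigma,\qquad |f_0'(x)|+|g_0'(x)|\le Cx^{\sigma-1},
\]
for which \eqref{S} has two bounded weak solutions that coincide on no time interval $(0,T)$.
\end{thm}

\begin{rem}
For $\sigma=0$ the data are bounded away from zero, so the loss of uniqueness does not require degenerate data. For $\sigma>0$ they belong to $C^\sigma([0,L])\cap W^1_1$ and vanish only at $x=0$. Both solutions satisfy the identities $(b)$ down to $s=0$, so the energies do not select one of them. We do not know whether uniqueness holds for intermediate values of $R_\mu$, or for Lipschitz data.
\end{rem}

The closest precedent is the continuum of self-similar solutions on $\R$ found for certain parameters in \cite{LM1}. These solutions issue from Dirac masses, and they motivated our construction. Non-uniqueness was proved recently in \cite{CJSY,EP} for segregated data in systems with drifts and a single common pressure. Those systems are not parabolic, whereas \eqref{S} is parabolic wherever $f,g>0$.

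In Section~\ref{sec2} we attach a scalar subsolution to every bounded weak solution and deduce $L_\infty$-estimates. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{sec3}, and Theorem~\ref{T3} in Section~\ref{sec4}.

\medskip

From now on we multiply time by $1+R$ and set
\[
\kappa:=\frac R{1+R},\quad k:=1-\kappa,\quad\mu:=\frac{R_\mu}{1+R},\quad h:=f+g,\quad p:=f+\kappa g=kf+\kappa h.
\]
Writing derivatives as subscripts, we may recast \eqref{S} as
\begin{equation}\label{N}
f_t=(fp_x)_x,\quad g_t=\mu(gh_x)_x,\qquad\text{or}\qquad u_t=(M(u)u_x)_x,\quad
M(u):=\begin{pmatrix}f&\kappa f\\ \mu g&\mu g\end{pmatrix}.
\end{equation}
The letters $c$ and $C$ stand for positive constants whose values may change.

\section{Bounded weak solutions}\label{sec2}

A bounded weak solution has $u_t\in L_2((0,T),(H^1)')$. By the Lions--Magenes argument, cf. \cite[Appendix~A]{LM4}, it is continuous in time with values in $L_2$ and satisfies
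\begin{equation}\label{chain}
\Phi(u)_t=\big(D\Phi(u)M(u)u_x\big)_x-D^2\Phi(u)[u_x,M(u)u_x],\qquad\Phi\in C^2([0,\infty)^2),
\end{equation}
weakly, with zero flux at the boundary. The same holds for $f\ln f$ and $g\ln g$: approximate by $(f+\e)\ln(f+\e)$ and use that $f_x=0$ a.e. on $\{f=0\}$. In particular, the identities $(b)$ hold for $0\le s<t$.

We shall use three classical facts \cite{Ar,Na} on the equation
\begin{equation}\label{lin}
v_t=(Av_x)_x,\qquad A=A(t,x)\text{ measurable},\quad 0<\nu\le A\le\nu'.
\end{equation}
\begin{itemize}
\item[(L1)] Nonnegative subsolutions on $(0,L)$ with zero flux satisfy
$\|v(t)\|_\infty\le C(L^{-1}+(\nu t)^{-1/2})\|v(0)\|_1$, with an absolute constant $C$.
\item[(L2)] Solutions are continuous for $t>0$. The fundamental solution on $\R$ obeys two-sided Gaussian bounds with constants depending only on $\nu,\nu'$.
\item[(L3)] A subsolution on $(0,T)\times(x_0-r,x_0+r)$ with $v\le1$ and $v(0)\le0$ satisfies $v\le Ce^{-r^2/(C\nu'T)}$ for $|x-x_0|\le r/2$, where $C=C(\nu'/\nu)$.
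\end{itemize}

The function $w$ in the next lemma is a Riemann invariant of $M$. Related convex homogeneous functions are used to propagate $L_\infty$-bounds in \cite{LM2,LM3,GHJ}.

\begin{lemma}\label{L:w}
There are functions $w,\Lambda$ on $[0,\infty)^2$ and an exponent $N\ge3$, depending only on $\kappa$ and $\mu$, such that $\kappa h\le w\le h$ and $ch\le\Lambda\le Ch$, and such that $V:=w(u)^N$ is a weak subsolution of $V_t=(\Lambda(u)V_x)_x$ with zero flux for every bounded weak solution $u$.
\end{lemma}

\begin{proof}
Let $z:=g/h$. The vector $(1,r)$ is a left eigenvector of $M$, with eigenvalue $\Lambda:=f+\mu rg$, if
\[
z=\frac{r-\kappa}{r-\kappa+\mu r(1-r)}.
\]
The derivative of the right-hand side has numerator $\mu((r-\kappa)^2+\kappa k)>0$. So this relation defines a smooth map $r:[0,1]\to[\kappa,1]$ with $r'>0$. Set $w:=h\Omega(z)$, where
\[
\Omega(0)=1,\qquad\frac{\Omega'}\Omega=\frac{r-1}{1+(r-1)z},\qquad\text{so that}\qquad\frac{\Omega''}\Omega=\frac{r'}{(1+(r-1)z)^2}>0.
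\]
Then $1-kz\le\Omega\le1$. Moreover $Dw=w(1,r)/(f+rg)$, whence $Dw\,M=\Lambda Dw$.

Next, $D^2w=h\Omega''Dz\otimes Dz$ and
\[
Dz\,M=z(1-z)(\mu-1,\mu-\kappa)=z(1-z)\big(a_1hDz+a_2Dw\big),
\]
with $a_1,a_2$ continuous functions of $z\in[0,1]$. Evaluating at the vector $(-r,1)$ gives $a_1(f+rg)/h=\mu(1-r)+r-\kappa>0$. Young's inequality therefore yields $D^2w[\xi,M\xi]\ge-C(Dw\,\xi)^2$, and
\[
D^2(w^N)[\xi,M\xi]\ge Nw^{N-2}\big((N-1)\Lambda-Cw\big)(Dw\,\xi)^2\ge0
\]
for large $N$. It remains to apply \eqref{chain}.
\end{proof}

\begin{lemma}\label{L:sup}
Let $u$ be a bounded weak solution.
\begin{itemize}
\item[$(i)$] It satisfies $\|h(t)\|_\infty\le\|h(0)\|_\infty/\kappa$ and estimate $(a)$ of Theorem~\ref{T1}.
\item[$(ii)$] Given $T,X>0$, there is $\sigma_1=\sigma_1(\kappa,\mu,T,X)>0$ such that, if $L\ge X$, $0\le\sigma\le\sigma_1$, and $h(0,x)\le2x^\sigma$, then $h\le16/\kappa$ on $(0,T)\times(0,X)$.
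\end{itemize}
\end{lemma}

\begin{proof}
For $Q>0$, the function $V_Q:=(V-(Q/4)^N)_+$ is a subsolution of \eqref{lin} with $A=\max\{\Lambda,cQ\}$. In particular $\|w(t)\|_\infty$ does not increase. If $\|w(s)\|_\infty\le Q$, then (L1) gives
\[
\|w(s+t)\|_\infty^N\le(Q/4)^N+CQ^{N-1}m\big(L^{-1}+(Qt)^{-1/2}\big).
\]
The right-hand side is at most $(Q/2)^N$ if $Q\ge C'm/L$ and $t\ge C'm^2Q^{-3}$. We apply this successively to $2^jQ,\dots,2Q$, with $j$ large, and sum the waiting times. This shows that $\|w(t)\|_\infty\le Q$ under the same conditions on $Q$ and $t$, which proves $(i)$.

For $(ii)$ we may assume $\sigma>0$. Extend $u$ to $x\in\R$ by even reflections and let $X_j:=2^{j/\sigma}$. For large $j$ we have $w\le2^{j+3}$ on $(0,T)\times(-X_j,X_j)$. Suppose this bound holds for some $j\ge2$, and take $Q=2^{j+3}$. Then $V_Q(0)=0$ on $(-X_j,X_j)$, so (L3) yields
\[
V_Q\le CQ^N\exp\big(-X_j^2/(CQT)\big)\qquad\text{for }|x|\le X_j/2.
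\]
If $\sigma$ is small, independently of $j$, the bound for $j-1$ follows. Hence it holds for $j=1$, and $X_1\ge X$ for small $\sigma$.
\end{proof}

\section{Weak solutions}\label{sec3}

\subsection{Construction of weak solutions}

\begin{proof}[Proof of Theorem~\ref{T1}]
Approximate $f_0,g_0$ weakly-$*$ by bounded nonnegative functions with the same masses, strongly in $L_2$ if $f_0,g_0\in L_2$. Let $u_n$ be corresponding bounded weak solutions \cite{LM3}. They satisfy $(a)$ by Lemma~\ref{L:sup}. Thus, for $t\le1$,
\[
\|u_n(t)\|_2^2\le Ct^{-1/3},\qquad\int_t^\infty\|\p_xu_n\|_2^2\,dt'\le C\E_1(u_n(t))\le C(1+|\ln t|).
\]
The $L_1$-norm of the fluxes on $(t,2t)\times(0,L)$ is therefore at most $Ct^{1/3}(1+|\ln t|)^{1/2}$. By dyadic summation, their norm on $Q_t$ tends to zero with $t$, uniformly in $n$.

For $0<s<T$, the sequence is bounded in $L_\infty((s,T),L_\infty)$ and in $L_2((s,T),H^1)$, with time derivatives bounded in $L_2((s,T),(H^1)')$. By \cite[Corollary~4]{Si}, a subsequence converges in $L_2((s,T),C([0,L]))$ and in $C([s,T],(H^1)')$ for all such $s,T$. We may thus pass to the limit in the weak formulation and in $(a)$. For data in $L_2$, lower semicontinuity gives the energy inequalities with $s=0$. Finally, $u(s+\cdot)$ is a bounded weak solution for each $s>0$, which gives $(b)$.
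\end{proof}

\subsection{Eventual regularity and convergence towards equilibria}

We use the relative entropy of \cite{LM4},
\[
\mathcal H(u|\tilde u):=\int_0^L\Big[f\ln\frac f{\tilde f}-f+\tilde f+\frac\kappa\mu\Big(g\ln\frac g{\tilde g}-g+\tilde g\Big)\Big]dx.
\]

\begin{proof}[Proof of Theorem~\ref{T2}]
The function $y(t):=\mathcal H(u(t)|\bar u)$ differs from $\E_1(u(t))$ by a constant, and
\[
y\le C\|u-\bar u\|_2^2\le C\|u-\bar u\|_1\|u-\bar u\|_\infty\le C\|u_x\|_2.
\]
So \eqref{EI} gives $y'\le-cy^2$ in the sense of measures, whence $y(t)\le C/t$. Using \eqref{EI} again, we find for each $T>0$ a time $s\in(T,2T)$ such that $\|u_x(s)\|_2\le C/T$ and \eqref{EI} holds for a.e. $t>s$.

For large $T$, the components of $u(s)$ are positive. By \cite[Sections~13--15]{Am}, $u(s)$ launches a solution $\tilde u$ which is continuous in $H^1$ and smooth for $t>s$. It exists as long as it stays bounded in $H^1$ with components bounded away from zero.

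The matrix $M(\bar u)$ is symmetric for the scalar product with norm $|\xi|_*^2:=k\xi_1^2+\kappa(\xi_1+\xi_2)^2$. Let $\Lambda_-$ be its smaller eigenvalue, so that $\omega=\Lambda_-\pi^2/L^2$ in the rescaled time. Set $I:=\int_0^L|\tilde u_x|_*^2\,dx$. Since $M$ is linear and $\tilde u_x$ vanishes at $x=0,L$,
\[
\|\tilde u_t-M(\bar u)\tilde u_{xx}\|_2\le C\sqrt I\,\|\tilde u_{xx}\|_2.
\]
As long as $I$ is small, Poincar\'e's inequality then gives
\[
I'\le-2(\Lambda_--C\sqrt I)\int_0^L|\tilde u_{xx}|_*^2\,dx\le-2(\omega-C\sqrt I)I.
\]
For large $T$, the solution $\tilde u$ is thus global and $I$ decays exponentially. Then $\sqrt I$ is integrable, and $I(t)\le CI(s)e^{-2\omega(t-s)}$.

To identify $u$ with $\tilde u$, we test the equations for $u$ with $\ln\tilde f$ and $\ln\tilde g$. This is allowed because the fluxes lie in $L_1((s,t),L_2)$ and $\tilde u_t\in L_2((s,t),L_2)$. Write $\hat f:=f-\tilde f$, and likewise for $g,h,p,u$. Combining the result with \eqref{EI}, we obtain
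\[
\mathcal H(u(t)|\tilde u(t))\le\int_s^t\!\!\int_0^L\Big[-k\hat f_x^2-\kappa\hat h_x^2+\hat f\hat p_x(\ln\tilde f)_x+\kappa\hat g\hat h_x(\ln\tilde g)_x\Big]dx\,dt'.
\]
As $\hat u$ has mean zero, the last two terms contribute at most $C\sqrt I\|\hat u_x\|_2^2$ at each time. Hence $u=\tilde u$ if $T$ is large enough, and we take $T_*=2T$.

For optimality, let $\xi$ be an eigenvector for $\Lambda_-$ and take $u_0=\bar u+\e\xi\cos(\pi x/L)$. Then $J:=\int_0^L\langle u,\xi\rangle_*\cos(\pi x/L)\,dx$ satisfies $|J'+\omega J|\le CI\le C\e^2e^{-2\omega t}$. Thus $e^{\omega t}J(t)\ge c\e-C\e^2>0$ for small $\e$.
\end{proof}

\begin{rem}\label{R:ELM}
The solutions constructed in \cite{ELM} satisfy \eqref{EI}. In the notation of that paper, the dissipation computed in the proof of its Lemma~2.4 is, by its Lemma~2.3, at least
\[
\|\p_xf_\e\|_2^2+\tfrac R2\|\p_x(f_\e-\e\ln f_\e+G_\e)\|_2^2+\tfrac R2\|\p_x(g_\e-\e\ln g_\e+F_\e)\|_2^2.
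\]
Since $(f_\e,g_\e)(t)$ converges uniformly for a.e. $t$ along a subsequence, weak lower semicontinuity gives \eqref{EI}.
\end{rem}

\section{Non-uniqueness}\label{sec4}

Replacing $(f,g)$ by $(g,f/\kappa)$ and rescaling time turns $\mu$ into $\kappa/\mu$ in \eqref{N}. A parabolic dilation changes $L$. It is therefore enough to treat large $\mu$, and one value of $L$ for each $\mu$.

For large $\mu$, the layer $g$ behaves like water on a slowly eroding terrain $f$. Our terrain consists of similar cells which accumulate at $x=0$. Each cell contains a long shallow lake held by two gates, followed by an empty pond. The left gate is eroded from the side of the preceding pond, and it erodes more slowly if that pond is full. In that case the right gate fails first, and the lake fills its own pond. Otherwise the left gate fails first, some water is trapped behind a sill, and the pond is not filled. So each cell passes one of two states on to the next larger cell. As there is no first cell, the datum does not determine the state.

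\subsection{The initial data}

Let $\theta:=k^{-1/4}>1$. We shall choose, in this order, $\tau\in(1/\theta,1)$ close to $1$ and large numbers $\lambda\ge100$, $W$, $Z$, $\mu$. Set
\[
K:=e^{W^2/4},\quad\eta:=K^{-2},\quad Y:=\sqrt Z,\quad P:=\Big(7-\frac1\lambda\Big)\frac ZK,\quad t_0:=\frac{2\theta^3}{\lambda^2}.
\]
We require $t_0+1/\theta<\tau$, which implies $\theta^3<\tau\lambda^2$. In this section $C$ may depend on $k,\tau,\lambda,W$, but not on $Z$ or $\mu$. The symbol $o(\cdot)$ refers to $Z\to\infty$, with bounds depending only on $k,\tau,\lambda,W$. We measure depths below the level $1$ in units of $\eta$:
\[
\vp:=\frac{1-f}\eta,\qquad\chi:=\frac{1-h}\eta,\qquad\gamma:=\frac g\eta=\vp-\chi\ge0.
\]
We call $\int_J\gamma\,dx$ the water in $J$.

Define $0<x_1<\dots<x_6$ by the condition $x_6=\lambda x_1$ and the lengths in the following table.
\[
\begin{array}{l|ccccc}
&\text{left gate}&\text{sill}&\text{bed}&\text{right gate}&\text{pond }\Pi\\
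&(x_1,x_2)&(x_2,x_3)&(x_3,x_4)&(x_4,x_5)&(x_5,x_6)\\ \hline
\text{length}&W&4Y&Z&\theta W&P\\
\text{depth}&0&4&10&0&K
\end{array}
\]
Extend this depth profile to $(0,\infty)$ so that it is invariant under $x\mapsto\lambda x$. Fix a smooth nondecreasing function $\Theta$ with $\Theta=0$ on $(-\infty,-1]$ and $\Theta(-y)=1-\Theta(y)$. Smooth the jump at each point $\lambda^ix_j$, $i\in\mathbb Z$, $1\le j\le5$, with the profile $\Theta(\lambda^{-i}x-x_j)$, and call the result $\vp_0$. Let $\gamma_0$ have the same invariance, with
\[
\gamma_0(x):=7\,\Theta(x-x_3-2)^4\,\Theta(x_4-2-x)^4\qquad\text{on }[x_1,x_6].
\]
Summing over the cells, we find
\begin{equation}\label{inner}
\int_0^{x_1}\gamma_0\,dx\le\frac{7Z}{\lambda-1},\qquad\int_0^{x_3}\vp_0\,dx\le\frac{17Z}{\lambda-1}+o(Z).
\end{equation}

Let $\gamma_*$ satisfy $0\le\gamma_*\le(\vp_0-3)_+$ on $(0,\infty)$ and $\gamma_*=\gamma_0$ on $(x_1,\infty)$. A bounded weak solution is called \emph{$\gamma_*$-admissible} if $L\ge4\mu^2$ and
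\[
h\le\frac{16}\kappa\ \text{ on }(0,\lambda^2)\times(0,4\mu^2),\qquad
\int_0^{4\mu^2}\big(|\vp(0)-\vp_0|+|\gamma(0)-\gamma_*|\big)dx\le\frac1\mu.
\]
The next proposition transfers the two states from the pond $\Pi/\lambda=(x_5/\lambda,x_1)$ to the pond $\Pi$.

\begin{prop}\label{P}
One can choose $\tau,\lambda,W,Z$, with $K>91\lambda$, such that the following holds for all large $\mu$, all $\gamma_*$, and all $\gamma_*$-admissible solutions.
\begin{itemize}
\item[(A)] If $\int_{\Pi/\lambda}(\chi(t)-13)_+dx\le P/\lambda$ for some $t\le t_0$, then $\int_\Pi(\chi(t)-12)_+dx\le P$ for some $t\le\theta^3$.
\item[(B)] Let $\gamma_*\le\gamma_0$. If $\int_{\Pi/\lambda}\chi(t)\,dx\ge Z/\lambda^2$ for all $t\le\tau$, or if $\gamma_*=0$ on $(0,x_1)$, then $\int_\Pi\chi(t)\,dx\ge Z/\lambda$ for all $t\le\tau\lambda^2$.
\end{itemize}
\end{prop}

Its proof occupies the next four subsections, where all times lie in $[0,\lambda^2]$.

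\subsection{Uniform estimates}

Let $\zeta(x):=\min\{1,(2-x/\mu^2)_+\}$, so that $\|\zeta'\|_2=1/\mu$. We assume $\mu\ge Z^2$.

\begin{lemma}\label{L:unif}
Admissible solutions satisfy
\begin{gather}
\int_0^{\lambda^2}\!\!\int_0^{2\mu^2}|u_x|^2\,dx\,dt\le C\sqrt Z,\qquad\int_0^{\lambda x_6}|\vp(t)-\vp_0|\,dx\le CZ^{3/4},\label{U1}\\
\int_0^{\lambda^2}\!\!\int_0^{\sqrt\mu}gh_x^2\,dx\,dt\le C\mu^{-1/2}.\label{U2}
\end{gather}
\end{lemma}

\begin{proof}
We compare $u$ with the time-independent functions
\[
\tilde f(x):=1-\eta\vp_0(\max\{x,\sqrt Z\}),\qquad\tilde g(x):=\eta\gamma_0(x)\mathbf 1_{x>x_1}+(1+x/Z)^{-4/3}.
\]
In the cell $\lambda^i(x_1,x_6)$, the functions $\vp_0$ and $\gamma_0$ vary only on a set of measure $C\lambda^i$, where $|\vp_0'|\le C\lambda^{-i}$ and $|\gamma_0'|\le C\lambda^{-i}\gamma_0^{3/4}$. Only cells with $\lambda^{-i}\le C\sqrt Z$ meet $(\sqrt Z,\infty)$, so $\int_0^\infty|(\ln\tilde f)'|^2dx\le C\sqrt Z$. For $i\ge0$ we have $|\gamma_0'|/\tilde g\le C\lambda^{-i}\tilde g^{-1/4}\le C\lambda^{-2i/3}$, so $\int_0^\infty|(\ln\tilde g)'|^2dx\le C$.

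Let $y(t)$ be the integral $\mathcal H(u(t)|\tilde u)$ taken with the weight $\zeta_1^2$, where $\zeta_1(x):=\zeta(x/2)$. By \eqref{chain},
\begin{align*}
y'+\int\zeta_1^2(kf_x^2+\kappa h_x^2)\,dx={}&\int\zeta_1^2\big[fp_x(\ln\tilde f)'+\kappa gh_x(\ln\tilde g)'\big]dx\\
&-2\int\zeta_1\zeta_1'\big[fp_x\ln(f/\tilde f)+\kappa gh_x\ln(g/\tilde g)\big]dx.
\end{align*}
On $(0,4\mu^2)$ we have $|\ln\tilde g|\le C\ln\mu$. Young's inequality gives
\[
y'+c\int\zeta_1^2|u_x|^2dx\le C\sqrt Z+C\mu^{-2}\ln^2\mu.
\]
With norms taken over $(0,4\mu^2)$, we also have
\[
y(0)\le C\|f(0)-\tilde f\|_1+C\frac{\ln\mu}\mu\|g(0)-\tilde g\|_1\le C\sqrt Z+C\frac{Z\ln\mu}{\mu}\le C\sqrt Z.
\]
Since $y\ge c\int\zeta_1^2(f-\tilde f)^2dx$ and $\lambda x_6\le CZ$, we obtain \eqref{U1}.

Finally, apply \eqref{chain} to $(kf^2+\kappa h^2)/2$ with the weight $(2-x/\sqrt\mu)_+^2$. The dissipation is $fp_x^2+\kappa\mu gh_x^2$. After Young's inequality, the initial term and the cut-off terms are at most $C\sqrt\mu$. This gives \eqref{U2}.
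\end{proof}

We now show that little water crosses high ground, however large $\mu$ is. Fix $\rho\in C_c^\infty((0,1))$ with $\rho\ge0$ and $\int\rho=1$. For $1\le j\le11$, we call a point $b\in(0,\lambda x_6)$ a \emph{$j$-barrier} on $[t_1,t_2]$ if
\[
\int\rho(x-b)\vp(t,x)\,dx\le j\qquad\text{for all }t\in[t_1,t_2].
\]

\begin{lemma}\label{L:ret}
Let $u$ be admissible. If each endpoint of the interval $J$ is $0$, $2\mu^2$, or a $j$-barrier on $[t_1,t_2]$, then
\begin{equation}\label{ret}
\int_J\zeta\gamma(t_2)\,dx\ge\int_J\zeta\big[(\vp-j-2)_+-(\chi-j-2)_+\big](t_1)\,dx-C\sqrt Z.
\end{equation}
Moreover, if $b$ is a $1$-barrier on $[0,t]$, then
\begin{equation}\label{cons}
\Big|\int_0^b(\gamma(t)-\gamma_*)\,dx\Big|\le C\sqrt Z.
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth convex $\Psi$ with $\Psi=0$ on $(-\infty,j+1]$ and $\Psi'=1$ on $[j+2,\infty)$. Then $S:=\Psi(\vp)-\Psi(\chi)$ lies between the bracket in \eqref{ret} and $\gamma$. By \eqref{chain},
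\begin{gather*}
S_t+F_x=\eta^{-1}fp_x\big(\Psi'(\vp)-\Psi'(\chi)\big)_x+\mu\Psi''(\chi)g\chi_x^2\ge-C|u_x|^2,\\
F:=\eta^{-1}fp_x\big(\Psi'(\vp)-\Psi'(\chi)\big)+\mu\Psi'(\chi)g\chi_x.
\end{gather*}
Since $\chi\le\vp$, the flux $F$ vanishes wherever $\vp\le j+1$. We localise with a cut-off which varies only on that set.

If the left endpoint $b$ of $J$ is a barrier, let
\[
\xi_1(t,x):=\min\Big\{1,\int_0^x\rho(x'-b)\big(j+1-\vp(t,x')\big)_+^3\,dx'\Big\}.
\]
Otherwise let $\xi_1:=1$. In the first case $\xi_1=0$ for $x\le b$, and $\xi_1=1$ for $x\ge b+1$ by Jensen's inequality. Clearly $F\p_x\xi_1=0$. As $\xi_1$ involves only $f$, whose equation does not contain $\mu$, \eqref{chain} gives
\[
\|\p_t\xi_1\|_1\le C\Big(1+\int_b^{b+1}|u_x|^2dx\Big).
\]
Define $\xi_2$ in the same way at the right endpoint, integrating over $x'>x$.

We test the inequality for $S$ with $\zeta\xi_1\xi_2$, which is justified by mollification in time. The only remaining flux term is bounded by $C\mu\|\zeta'\|_2\|u_x\|_{L_2(0,2\mu^2)}$. Hence
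\[
\frac d{dt}\int\zeta\xi_1\xi_2S\,dx\ge-C\Big(1+\int_0^{2\mu^2}|u_x|^2dx\Big).
\]
On $(0,2\mu^2)$, the product $\xi_1\xi_2$ differs from $\mathbf 1_J$ on a set of measure at most $2$. So \eqref{ret} follows from \eqref{U1}.

Next apply \eqref{ret} with $j=1$ and $t_1=0$ to $(0,b)$ and to $(b,2\mu^2)$. Since $\gamma_*\le(\vp_0-3)_+$, the integral of $\zeta(\gamma(t)-\gamma_*)$ over each of these intervals is at least $-C\sqrt Z$. Testing the equation for $g$ with $\zeta$ shows that the sum of the two integrals is at most $C\sqrt Z$. This proves \eqref{cons}.
\end{proof}

\subsection{The limit of large viscosity ratio}

Fix $\tau,\lambda,W,Z$, and let $u_n$ be admissible solutions with $\mu_n\to\infty$, where $\gamma_*$ may depend on $n$. By \eqref{U1} and the equation for $f_n$, we may use \cite[Corollary~4]{Si} to extract a subsequence such that, for every $X>0$,
\[
f_n\to f\quad\text{in }L_2((0,\lambda^2),C([0,X]))\text{ and in }C([0,\lambda^2],H^{-1}(0,X)).
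\]
We may also assume that $h_n\rightharpoonup\bar h$ in $L_2((0,\lambda^2),H^1(0,X))$. From now on $\vp:=(1-f)/\eta$ refers to the limit, and $\vp(0)=\vp_0$. If $\vp\le j-1/2$ on $[t_1,t_2]\times[b,b+1]$, then $b$ is a $j$-barrier on $[t_1,t_2]$ for all large $n$.

By \eqref{U2}, after a further extraction almost every $t$ is \emph{good}: this means that $f(t)\in H^1(0,X)$, $f_n(t)\to f(t)$ uniformly on $[0,X]$, and $\int_0^Xg_n|\p_xh_n|^2(t)\,dx\to0$, for all $X$.

\begin{lemma}\label{L:lim}
\begin{itemize}
\item[$(i)$] If $t$ is good and $\vp(t)\ge d$ on a compact interval $I$, then the oscillation of $\min\{\chi_n(t),d\}$ on $I$ tends to zero.
\item[$(ii)$] We have $0\le\vp\le K$, and $\vp$ solves \eqref{lin} for $x>0$ with some coefficient $k/2\le A\le1$.
\item[$(iii)$] We have $\vp_t=\psi_{xx}$, where $\psi$ is a weak limit in $L_2((0,\lambda^2),H^1_{\rm loc})$ of
\[
\psi_n:=k\vp_n+\kappa\chi_n-\tfrac\eta2\big(k\vp_n^2+\kappa\chi_n^2\big).
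\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $q>1-\eta d$. For large $n$ we have $(h_n-q)_+\le g_n$ on $I$ at time $t$. Hence $\p_x(h_n-q)_+^{3/2}\to0$ in $L_2(I)$. Letting $q$ decrease to $1-\eta d$ proves $(i)$.

Apply $(i)$ on $I=[x,x']$ with $1-\eta d=\max_If(t)$. Since $h_n\ge f_n$, we get at good times
\[
\limsup_{n\to\infty}\big(h_n(x')-h_n(x)\big)\le\max_If-f(x)\le\int_I(f_x)_+.
\]
In the same way, the lower limit is at least $-\int_I(-f_x)_+$. Fatou's lemma transfers both bounds to $\bar h$, so that $\bar h_x=\vartheta f_x$ with $0\le\vartheta\le1$. Passing to the limit in the first equation, we obtain $f_t=(Af_x)_x$ with $A:=(k+\kappa\vartheta)f$ and zero flux at $x=0$. Testing with $e^{-x}(f-1)_+$ and $e^{-x}(1-\eta K-f)_+$ gives $1-\eta K\le f\le1$. As $\eta K\le1/2$, this proves $(ii)$.

Assertion $(iii)$ is the limit of the identity $(f+\kappa g/\mu)_t=\frac12(kf^2+\kappa h^2)_{xx}$, which follows from \eqref{N}.
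\end{proof}

\subsection{Erosion of the gates}

Extend $A$ by $1$ to $x<0$. By (L3), $\vp(t,x)$ lies within $o(1)$ of the range of $\vp_0$ on $(x-Y/2,x+Y/2)$ whenever $x\ge Y$. The \emph{core} of a sill, bed, or pond is the set of its points at distance at least $Y$ from its ends. Thus $\vp=\vp_0+o(1)$ on the cores contained in $(0,x_6)$.

We treat the two gates together, with the following notation.
\[
\begin{array}{l|ccccc}
&y&\ell&D&T_\ell=(\ell/W)^2&\text{adjacent pond}\\ \hline
\text{left gate}&x-x_1&W&4&1&\Pi/\lambda\\
\text{right gate}&x_5-x&\theta W&10&\theta^2&\Pi
\end{array}
\]
Let $v$ and $\tilde v$ solve \eqref{lin} on $\R$ with initial values $\Theta(-y)$ and $\Theta(\ell-y)$. By linearity and (L3),
\begin{equation}\label{dec}
\vp=Kv+D(1-\tilde v)+o(1)\qquad\text{for }|y|\le2Y.
\end{equation}
Both $v$ and $\tilde v$ take values in $[0,1]$ and are nonincreasing in $y$. This follows from the maximum principle for smooth $A$, and in general by approximation. Consequently, on the union of $\{|y|\le2Y\}$ and the core of the adjacent pond,
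\begin{equation}\label{mono}
\vp(t,y')\ge\vp(t,y)-12\qquad\text{whenever }y'\le y.
\end{equation}

Since $A\le1$, we have $\frac d{dt}\int e^{2\alpha y}v^2dy\le2\alpha^2\int e^{2\alpha y}v^2dy$ for $\alpha>0$. By monotonicity this implies
\begin{equation}\label{gauss}
v(t,y)\le e^{\alpha^2t-\alpha(y-1)}\quad\text{for all }\alpha>0,\qquad\text{hence}\qquad v(t,y)\le e^{-(y-1)_+^2/(4t)}.
\end{equation}
The same bounds hold for $\tilde v$ with $y-\ell$ in place of $y$, and for $1-\tilde v$ with $\ell-y$ in place of $y$.

Let $\beta:=\tau^{1/4}\in(\sqrt\tau,1)$. For $W$ and then $Z$ large, \eqref{dec} and \eqref{gauss} give
\begin{equation}\label{stand}
\vp(t,y)\le1/4\qquad\text{for }|y-\beta\ell|\le1,\quad t\le\tau T_\ell.
\end{equation}
After a dilation, this argument also applies to the left gate of the next cell. Set $b_1:=x_1+\beta W$ and $b_2:=x_5-\beta\theta W$. Then, for large $n$,
\begin{equation}\label{bar}
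b_1,\ b_2,\ \lambda b_1\ \text{ are $1$-barriers on }\ [0,\tau],\ [0,\tau\theta^2],\ [0,\tau\lambda^2],\ \text{ respectively}.
\end{equation}

By \eqref{inner}, \eqref{cons}, and \eqref{bar}, the water in $(0,x_6)$ is at most $8Z$ for $t\le\tau\lambda^2$. On the other hand, $\int_0^{x_6}\vp_n\,dx\ge16Z$ by \eqref{U1}. So $\chi_n(t)$ is positive somewhere in $(0,x_6)$, and Lemma~\ref{L:lim}~$(i)$ with $d=0$ yields
\begin{equation}\label{chi0}
\min\{\chi_n(t),0\}\to0\quad\text{uniformly on }[0,x_6],\quad\text{for good }t\le\tau\lambda^2.
\end{equation}
Since $\eta K^2=1$, it follows that $|\psi_n-k\vp-\kappa\chi_n|\le1$ there for large $n$.

The next lemma shows that a gate fails near the time $T_\ell$ if the adjacent pond is low, and lasts longer if that pond is full.

\begin{lemma}\label{L:gate}
For a suitable choice of $\tau,\lambda,W$, and all large $Z$, the following holds.
\begin{itemize}
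\item[$(i)$] Consider either gate. Suppose that the mean of $\chi_n(t)$ over the adjacent pond is at least $K/(7\lambda)$ for all $t\le\tau T_\ell$ and large $n$. Then $\vp\ge D-1/(4\lambda)$ for $|y|\le2Y$ and $\sqrt\theta\,T_\ell\le t\le\theta T_\ell$.
\item[$(ii)$] Let $t_1\in[t_0,\theta^3]$. Suppose that the mean of $\chi_n(t)$ over $\Pi/\lambda$ is at most $15$ for all $t\in[t_0,t_1]$ and large $n$. Then $\vp\le1/4$ on $[0,t_1]\times[b_1,b_1+1]$.
\item[$(iii)$] We have $\vp\ge9$ for $|x-x_5/\lambda|\le2Y$ and $1\le t\le\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Here $c_0,C_0$ denote constants depending only on $k,\tau,\lambda$, and $C_1$ denotes constants depending only on $k$. Note that the means of $\chi_n$ over a pond and over its core differ by $o(1)$.

$(i)$ By \eqref{gauss} there is $y_0=y_0(k,\lambda)\ge1$ with $v(t,y_0)\le1/(14\lambda)$ for $t\le\theta^2$. Let $t\le\tau T_\ell$ be good, let $y\in[y_0,2Y]$, and set $d:=\vp(t,y)-12\le K/(14\lambda)$. By assumption, $\chi_n(t)>d$ somewhere in the core of the pond. So \eqref{mono} and Lemma~\ref{L:lim}~$(i)$ give $\liminf\chi_n(t,y)\ge d$. By Fatou's lemma,
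\[
|\psi-\vp|\le13\qquad\text{on }(0,\tau T_\ell)\times(y_0,2Y).
\]

Let $s_2:=\tau T_\ell$ and $s_1:=s_2-\tau^2T_\ell>0$. Let $B$ solve
\[
B_t+B_{yy}=0\ \text{ for }y>y_0,\qquad B(t,y_0)=0,\qquad B(s_2,y)=\rho(y-\tau^2\ell).
\]
Then $B\ge0$, $\|B_{yy}(t)\|_1\le\|\rho''\|_1$, $B_y(t,y_0)\ge0$, and $\int_{s_1}^{s_2}B_y(t,y_0)\,dt\le1$. We test $\vp_t=\psi_{yy}$ with $B$, cut off in $Y<y<2Y$ at the cost of an error $o(1)$. Since $\psi(t,y_0)\ge-13$, \eqref{dec} and the monotonicity of $v$ lead to
\[
Kv(s_2,\tau^2\ell)\ge K\int_{y_0+1}^{y_0+2}B(s_1)v(s_1)\,dy-C_0.
\]
On the interval of integration, $v(s_1)\ge c_0$ by (L2), and the explicit Dirichlet heat kernel gives $B(s_1)\ge c_0e^{-\tau^2W^2/4}$. Hence $Kv(s_2,\tau^2\ell)\ge c_0K^{1-\tau^2}$ for large $W$.

Another use of (L2) shows that, for $\sqrt\theta\,T_\ell\le t\le\theta T_\ell$,
\[
Kv\big(t,(2-\tau^2)\ell\big)\ge c_0K^{1-\tau^2-C_1(1-\tau^2)^2}.
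\]
We fix $\tau$ so close to $1$ that the exponent is positive. For large $W$, we then have $Kv\ge11$ for $y\le(2-\tau^2)\ell$. For larger $y$, we have $D\tilde v\le1/(8\lambda)$ by the Gaussian bound. The claim follows from \eqref{dec}.

$(ii)$ We work at the left gate. Let $t\in[t_0,t_1]$ be good and $|y|\le2Y$. Somewhere in the core of the pond, $\chi_n(t)\le16$. If $\vp(t,y)>28$, then \eqref{mono} and Lemma~\ref{L:lim}~$(i)$ give $\limsup\chi_n(t,y)\le16$. Otherwise $\limsup\chi_n(t,y)\le28$, since $\chi_n\le\vp_n$. Together with \eqref{chi0}, this yields
\[
|\psi-k\vp|\le29\qquad\text{on }(t_0,t_1)\times(-2Y,2Y).
\]

Let $y_1:=\sqrt\tau\,W$ and $t\in[t_0,t_1]$. We now test on $(t_0,t)$ with the solution of $B_s+kB_{yy}=0$ on $\R$ which equals $\rho(y+1-y_1)$ at $s=t$, cut off as before. Using \eqref{gauss} at time $t_0$ and $k\theta^3=1/\theta$, we find
\[
Kv(t,y_1)\le C_0+K\exp\big(\alpha^2(t_0+1/\theta)-\alpha(y_1-2)\big).
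\]
For $t\le t_0$, this bound follows directly from \eqref{gauss}. Choose $\alpha=y_1/(2\tau)$. As $t_0+1/\theta<\tau$, we obtain $Kv(t,y_1)\le C_0$ on $[0,t_1]$.

The function $G(t):=K^2\int(y-y_1)_+^2v^2\,dy$ vanishes at $t=0$ and satisfies
\[
G'\le2K^2\int_{y_1}^\infty v^2\,dy\le C_0+2G.
\]
Thus $G\le C_0$, and monotonicity gives $Kv(t,y)\le C_0(y-y_1)^{-3/2}$ for $y>y_1$. Since $\sqrt\tau<\beta<1$, the claim follows from \eqref{dec} for large $W$.

$(iii)$ The analogue of \eqref{dec} holds at the preceding right gate, with $y=x_5/\lambda-x$, $\ell=\theta W/\lambda$, and $D=10$. For $1\le t\le\theta$, (L2) gives $Kv(t,2\ell)\ge c_0K^{1-C_1/\lambda^2}$. We take $\lambda^2>C_1$ and conclude as in $(i)$.
\end{proof}

\subsection{Propagation of the two states}

\begin{proof}[Proof of Proposition~\ref{P}]
Fix $\tau,\lambda,W$ as in Lemma~\ref{L:gate}, with $K>91\lambda$. Take $Z$ so large that the error terms below are absorbed; this choice does not depend on the sequence $(u_n)$. If (A) or (B) failed for arbitrarily large $\mu$, there would be a sequence of counterexamples converging as above. So it suffices to prove that $u_n$ satisfies the conclusion for large $n$. We use repeatedly that $\vp_n$ may be replaced by $\vp_0$ in integrals, and that sets of length $O(Y)$ may be neglected, both at a cost $o(Z)$.

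\smallskip
\emph{Proof of} (A). Let $t_1\le\theta^3$ be maximal such that $\vp\le1/2$ on $[0,t_1]\times[b_1,b_1+1]$. Then $t_1\ge\tau>t_0$ by \eqref{stand}. The point $x_4/\lambda-2Y$ lies in the core of the preceding bed, so it is an $11$-barrier at all times. Apply \eqref{ret} with $j=11$ between this point and $b_1$, starting at the time given by the hypothesis. We get
\[
\int_{\Pi/\lambda}\gamma_n(t)\,dx\ge(K-14)\frac P\lambda-o(Z),\qquad t\in[t_0,t_1].
\]
The mean of $\chi_n(t)$ over $\Pi/\lambda$ is thus at most $14+o(1)$. Lemma~\ref{L:gate}~$(ii)$ and the continuity of $\vp$ force $t_1=\theta^3$. So $b_1$ is a $1$-barrier on $[0,\theta^3]$.

By \eqref{cons} at $b_2$ and $\lambda b_1$,
\begin{equation}\label{dry}
\int_\Pi\gamma_n(t)\,dx=o(Z)\qquad\text{for }t\le\tau\theta^2.
\end{equation}
Hence Lemma~\ref{L:gate}~$(i)$ applies to the right gate. At a good time $t\in(\theta^{5/2},\theta^3)$, we therefore have $\vp\ge10-1/(4\lambda)$ on $I:=[x_3+Y,x_6-Y]$. By \eqref{cons} at $b_1$ and $\lambda b_1$, the water in $I$ is $7Z+o(Z)$. Thus
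\[
\int_I\chi_n(t)\,dx=10Z+KP-7Z+o(Z)=(10-1/\lambda)Z+o(Z).
\]
Since $|I|\ge Z$, we have $\chi_n(t)\le10-1/(2\lambda)$ somewhere in $I$. Lemma~\ref{L:lim}~$(i)$ gives $\chi_n(t)\le10$ on all of $I$. Therefore $\int_\Pi(\chi_n(t)-12)_+dx\le CY\le P$.

\smallskip
\emph{Proof of} (B). The hypothesis of Lemma~\ref{L:gate}~$(i)$ holds for the left gate. In the first case this is because $KP\le7Z$. In the second case it follows from \eqref{cons} at $b_1$.

Fix a good time $s\in(\sqrt\theta,\theta)$. By Lemma~\ref{L:gate}~$(i)$ and $(iii)$ near the gates, and by (L3) elsewhere,
\[
\vp(s)\ge3.9\qquad\text{on }I:=[x_3/\lambda+Y,\,x_4-Y].
\]
Since $s\le\tau\theta^2$, \eqref{cons} at $b_2$ shows that the water in $(0,x_4)$ is at least $7Z-o(Z)$. By \eqref{inner} and \eqref{chi0}, at most $17Z/99+o(Z)$ of it lies in $(0,x_3)$. So the mean of $\chi_n(s)$ over the core of the bed is at most $3.2$. Lemma~\ref{L:lim}~$(i)$ then gives $\chi_n(s)\le3.5$ on $I$.

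The midpoint $b:=x_2+2Y$ of the sill is a $5$-barrier at all times. Apply \eqref{ret} with $j=5$ on $(0,b)$, counting only the preceding bed and pond. For $t\ge s$ this gives
\[
\int_0^b\gamma_n(t)\,dx\ge\frac{3Z+(K-7)P}\lambda-o(Z)\ge\frac{9.9\,Z}\lambda.
\]
For $s\le t\le\tau\lambda^2$, we infer from \eqref{cons} at $\lambda b_1$, from $\gamma_*\le\gamma_0$, and from \eqref{inner} that
\[
\int_\Pi\gamma_n(t)\,dx\le7Z+\frac{7Z}{\lambda-1}-\frac{9.9\,Z}\lambda+o(Z)\le KP-\frac{1.8\,Z}\lambda.
\]
For $t\le s$ the last bound follows from \eqref{dry}, which used only \eqref{cons} and \eqref{bar}. As $\int_\Pi\vp_n\,dx=KP+o(Z)$, the proof is complete.
\end{proof}

\subsection{Construction of two solutions}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix the parameters, including $\mu$, as in Proposition~\ref{P}. Let $L:=4\mu^2$ and $\delta:=\eta/(16\mu^3)$. For small $\sigma\ge0$, set
\[
u_0(x):=x^\sigma\big(1-\eta\vp_0(x),\ \delta+\eta\gamma_0(x)\big).
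\]
This datum satisfies the bounds stated in the theorem.

For $n\ge0$, modify $u_0$ on $(0,\lambda^{-n}x_1)$ by replacing $\gamma_0$ either with $\gamma_0+(\vp_0-10)_+$ or with $0$. Let $u_n^A$ and $u_n^B$, respectively, be bounded weak solutions for these two data \cite{LM3}. The transformation
\[
(\mathcal T_iu)(t,x):=\lambda^{i\sigma}u\big(\lambda^{-i(2-\sigma)}t,\lambda^{-i}x\big)
\]
maps solutions on $(0,L)$ to solutions on $(0,\lambda^iL)$, and it preserves the formula for $u_0$. By Lemma~\ref{L:sup}~$(ii)$, if $\sigma$ is small enough, then $\mathcal T_iu_n^A$ and $\mathcal T_iu_n^B$ are admissible for all $0\le i\le n$. For the latter we have $\gamma_*\le\gamma_0$.

Let $\chi^{(i)}$ be the function $\chi$ associated with $\mathcal T_iu_n^A$ or with $\mathcal T_iu_n^B$. For small $\sigma$ we have $\lambda^\sigma\le2$ and, for $1\le i\le n$,
\[
0\le\chi^{(i-1)}(\lambda^{\sigma-2}t,x/\lambda)-\chi^{(i)}(t,x)\le\frac{16(1-\lambda^{-\sigma})}{\kappa\eta}\le1,\qquad t\le\lambda^2,\ x\in\Pi.
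\]
Hence the conclusion of (A) or (B) at level $i$ implies the corresponding hypothesis at level $i-1$. At level $n$, the hypothesis of (A) holds for $\mathcal T_nu_n^A$ with $t=0$, and that of (B) holds for $\mathcal T_nu_n^B$ because $\gamma_*=0$ on $(0,x_1)$. By downward induction, for all $i\le n$,
\begin{equation}\label{final}
\min_{t\le\theta^3}\int_\Pi\chi^{(i)}(t)\,dx\le13P\ \text{ for }u_n^A,\qquad
\min_{t\le\theta^3}\int_\Pi\chi^{(i)}(t)\,dx\ge\frac Z\lambda\ \text{ for }u_n^B.
\end{equation}

Now let $n\to\infty$. Both sequences of data converge to $u_0$ in $L_2$. By Lemma~\ref{L:sup}~$(i)$ and the identity for $\E_1$, the solutions are bounded in $L_\infty(Q_T)\cap L_2((0,T),H^1)$ for all $T$. As in the proof of Theorem~\ref{T1}, subsequences converge in $L_2(Q_T)$ to bounded weak solutions $u^A$ and $u^B$ with the same datum $u_0$. The convergence also holds weakly in $L_2$, uniformly on $[0,T]$. So $u^A$ and $u^B$ satisfy \eqref{final} for every $i\ge0$.

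Finally, $13P\le91Z/K<Z/\lambda$. Thus $u^A$ and $u^B$ differ on $(0,\lambda^{-i(2-\sigma)}\theta^3)$ for every $i\ge0$.
\end{proof}

\end{document}
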